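\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Sharp lower bounds for ridgeless regression]{Sharp distribution-free lower bounds for the double descent peak in ridgeless regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper asks how far the choice of features can reduce the error that label noise causes in ridgeless regression with $n$ observations and $p$ features. Holzm\"uller (2021) proved a lower bound valid for all feature distributions, and conjectured that the error is smallest for the uniform distribution on the sphere. We prove the conjecture for all $p \geq n-1$, and so in the whole interpolating regime. For $p \geq n+2$ and noise variance $\sigma^{2}$, the least possible error is exactly $\sigma^{2} n(p-2)/\{p(p-n-1)\}$, and no interpolating linear predictor has smaller excess risk. For $|p-n| \leq 1$ and $n,p \geq 2$, the error is infinite for every feature distribution giving a design of full rank. The main step is a sharp inequality for the expected trace of the inverse Gram matrix of i.i.d.\ random vectors. For $p \leq n-2$ we prove the conjecture up to a factor $1+O(n^{-1/6})$, uniformly in $p$. It follows that the least minimax risk of random design linear regression, over all covariate distributions, is asymptotic to $\sigma^{2}p/(n-p-1)$ even when $n-p$ stays bounded.
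\end{abstract}

\maketitle

\section{Introduction}

We are concerned with least squares regression without regularization. Let $(x_{1},y_{1}),\dots,(x_{n},y_{n})$ be i.i.d.\ observations in $\R^{p} \times \R$, let $X$ be the $n \times p$ matrix with rows $x_{i}^{\top}$, and let $\Sigma = \E (x_{1}x_{1}^{\top})$. When the noise has variance $\sigma^{2}$, it contributes $\sigma^{2}V_{n}(\mu)$ to the excess risk of the minimum norm least squares estimator, where $\mu$ is the law of $x_{1}$ and
\begin{equation}
V_{n}(\mu) = \E \tr \{ (X^{+})^{\top} \Sigma X^{+} \}. \label{eq: V}
\end{equation}
Section \ref{sec: setup} gives the precise conditions. Our subject is the infimum $V^{*}(n,p)$ of this quantity over all $\mu$ for which $X$ has full rank almost surely.

In many models the risk, viewed as a function of $p$, rises to a peak near $p=n$ and then falls again. This is known as \textit{double descent} \citep{BeHsMaMa19}. The distribution $\mu$ is partly under the control of the user, because $x_{i}$ is usually the image of a raw input under a feature map, such as a polynomial basis, a set of Fourier features, or the hidden layers of a neural network. Thus $V^{*}(n,p)$ describes the part of the peak that no feature map can remove.

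\citet[Theorem 3]{Ho21} proved that
\begin{equation}
V^{*}(n,p) \geq \frac{n}{p-n+1} \quad \text{if } p \geq n, \qquad
V^{*}(n,p) \geq \frac{p}{n-p+1} \quad \text{if } p \leq n, \label{eq: known}
\end{equation}
where the second inequality is due to \citet{Mo22}. These bounds are asymptotically sharp when $|p-n| \to \infty$, but they leave a gap at the peak itself. For $|p-n| \leq 1$ they are finite while the Gaussian value is infinite, and for $|p-n|=2$ they equal one third of the Gaussian value. On the basis of heuristics and of numerical optimization over feature maps, \citet[Section 6]{Ho21} put forward the hypothesis that the infimum is attained by the uniform distribution on the sphere. To our knowledge, the hypothesis has remained open, and (\ref{eq: known}) is the best general bound in the literature.

Our main result proves this conjecture for every $p \geq n-1$. First, we show that
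\[
V^{*}(n,p) = \frac{n(p-2)}{p(p-n-1)} \quad \text{for } p \geq n+2,
\]
and that $V^{*}(n,p)=\infty$ if $|p-n| \leq 1$ and $n,p \geq 2$. For $p \geq n$, the same lower bounds apply to the excess risk of every interpolating linear predictor. No density, independence of coordinates, or moment beyond the second is assumed. Next, for $p \leq n-2$, we show that $V^{*}(n,p)$ and the value for the sphere both equal $\{1+O(n^{-1/6})\}\,p/(n-p-1)$, uniformly in $p$. This identifies the height of the peak on the underparameterized side to leading order. We do not prove exact optimality of the sphere for $2 \leq p \leq n-2$, and that part of the conjecture remains open.

Most other work on (\ref{eq: V}) concerns particular designs. For Gaussian features it is given by the mean of an inverse Wishart matrix; see \citet{BrFr83} and \citet{BeHsXu20}. \citet{HaMoRoTi22} and \citet{MeMo22} find limiting risks in proportional asymptotics for features built from independent coordinates and for random feature models. \citet{BaLoLuTs20} study when the minimum norm interpolator is consistent. \citet{MuVoSuSa20} bound the risk of all interpolators from below with high probability, under assumptions such as sub-Gaussianity or boundedness of the features. Exact formulas for general distributions are available if the i.i.d.\ sample is replaced by one whose law is reweighted by a determinant; see \citet{DeWaHs22} and \citet{DeLiMa20}. Those formulas do not give the value of (\ref{eq: V}) for the i.i.d.\ sample.

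Our proof links the two kinds of sampling. The reciprocal of a determinant is an integral over two real Gaussian vectors, a standard device in the supersymmetric approach to random matrices \citep{Ef97}. Given these two vectors, an i.i.d.\ sample behaves like a determinant-weighted sample in a subspace of codimension two. In the limit that we take, this is a form of the Blaschke--Petkantschin formula \citep[Section 7.2]{ScWe08}. On the subspace we can use the expected Cauchy--Binet identity, which goes back at least to \citet{Va65} and underlies the exact formulas just mentioned. Elementary inequalities then give the sharp constant. For $p \leq n-2$ we pass to the Gale dual of an enlarged sample, which is overparameterized. This step is a block version of the leverage score identity of \citet[Theorem 2]{Mo22}.

Section \ref{sec: setup} introduces the model and reduces the problem to whitened features. Section \ref{sec: main} states the results, and Section \ref{sec: numerical} compares them numerically with (\ref{eq: known}). The Appendix contains the proofs.

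\subsection{Notation}
We write $\| \cdot \|$ for the Euclidean norm, $\| \cdot \|_{\F}$ for the Frobenius norm, and $A^{+}$ for the Moore--Penrose inverse of $A$. For symmetric matrices, $A \preceq B$ means that $B-A$ is positive semidefinite. The $j$-th elementary symmetric polynomial is $e_{j}$, with $e_{0}=1$ and $e_{-1}=0$. For a symmetric matrix $K$, $e_{j}(K)$ is $e_{j}$ of its eigenvalues, which is also the sum of its principal minors of order $j$. The Gram matrix of $z_{1},\dots,z_{k}$ is $K=(z_{i}^{\top}z_{j})_{i,j=1}^{k}$, and we set $\tr K^{-1} = \infty$ when $K$ is singular. Finally, $\omega_{p}$ is the uniform distribution on the unit sphere of $\R^{p}$.

\section{Setup and estimators}
\label{sec: setup}

Let $(x,y)$ be a copy of $(x_{1},y_{1})$ that is independent of the sample. Put $f(x) = \E (y \mid x)$ and $Y=(y_{1},\dots,y_{n})^{\top}$. The function $f$ need not be linear. The \textit{excess risk} of an estimator $\widetilde{\beta}$ with values in $\R^{p}$ is $\E [ \{ x^{\top}\widetilde{\beta} - f(x) \}^{2} ]$. We work under the conditions of \citet{Ho21}.

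\begin{assumption}
\label{as: 1}
For some $\sigma > 0$,
\begin{align}
&\E (y^{2}) < \infty, \quad \Var (y \mid x) \geq \sigma^{2} \ \text{almost surely}, \label{eq: noise} \\
&\E (\| x \|^{2}) < \infty, \quad \Sigma = \E (xx^{\top}) \ \text{is invertible}, \label{eq: moment} \\
&\operatorname{rank} X = \min \{ n,p \} \ \text{almost surely}. \label{eq: rank}
\end{align}
\end{assumption}

Condition (\ref{eq: rank}) holds whenever $\mu$ gives no mass to any proper linear subspace. It allows $\mu$ to be singular, for instance supported on a curve. This matters because a smooth feature map of a low-dimensional input produces a singular distribution. We define
\[
V^{*}(n,p) = \inf \{ V_{n}(\mu) : \mu \ \text{is a distribution on $\R^{p}$ satisfying (\ref{eq: moment}) and (\ref{eq: rank})} \}.
\]

The \textit{ridgeless estimator} is $\widehat{\beta} = X^{+}Y$. It is the ordinary least squares estimator if $p \leq n$, and the solution of $X\beta = Y$ of least norm if $p \geq n$. Its excess risk is the sum of a squared bias and the \textit{noise error}
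\[
\E \big[ \| \Sigma^{1/2} \{ \widehat{\beta} - \E (\widehat{\beta} \mid X) \} \|^{2} \big].
\]
The $y_{i}$ are conditionally independent given $X$. So the noise error is at least $\sigma^{2}V_{n}(\mu)$, with equality if $\Var (y \mid x) = \sigma^{2}$. For $p \geq n$ we also consider an arbitrary \textit{interpolator}, by which we mean an estimator $\widetilde{\beta}$ with $X\widetilde{\beta} = Y$ almost surely.

Let $w_{i} = \Sigma^{-1/2}x_{i}$ be the whitened features, and let $W = X\Sigma^{-1/2}$. Then $\E (w_{i}w_{i}^{\top}) = I_{p}$, and, as in \citet[Theorem 3]{Ho21},
\begin{equation}
V_{n}(\mu) = \E ( \| \Sigma^{1/2}X^{+} \|_{\F}^{2} ) \geq \E ( \| W^{+} \|_{\F}^{2} ) =
\begin{cases}
\E \tr (WW^{\top})^{-1} & \text{if } p \geq n, \\
\E \tr (W^{\top}W)^{-1} & \text{if } p \leq n.
\end{cases}
\label{eq: whitening}
\end{equation}
Indeed, if $p \leq n$ or if $\Sigma$ is a multiple of the identity, then $\Sigma^{1/2}X^{+} = W^{+}$ and equality holds. If $p \geq n$, then $\Sigma^{1/2}X^{+}$ is a right inverse of $W$, and $W^{+}$ has the least Frobenius norm among right inverses.

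\begin{remark}[Minimax interpretation]
\label{rem: minimax}
Suppose that $p \leq n$. Consider the class of all models in which $x$ has law $\mu$, $f$ is linear, and $\Var (y \mid x) \leq \sigma^{2}$. By \citet[Theorem 1]{Mo22}, the minimax excess risk over this class equals $\sigma^{2}V_{n}(\mu)$. Hence $\sigma^{2}V^{*}(n,p)$ is the infimum of the minimax risk of linear regression over covariate distributions.
\end{remark}

\section{Main results}
\label{sec: main}

\subsection{Exact lower bounds}

We begin with the geometric inequality behind our results. The $i$-th diagonal entry of an inverse Gram matrix is the inverse squared distance from the $i$-th vector to the span of the others. The theorem therefore limits how far i.i.d.\ vectors can stay from linear dependence.

\begin{theorem}
\label{thm: gram}
Let $k \geq 1$ and $d \geq k+2$. Let $z_{1},\dots,z_{k}$ be i.i.d.\ random vectors in $\R^{d}$ with $\E (\| z_{1} \|^{2}) < \infty$, and let $K$ be their Gram matrix. Then
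\begin{equation}
\E \tr K^{-1} \geq \frac{k(d-2)}{d-k-1} \left\{ \E ( \| z_{1} \|^{-1} ) \right\}^{2}. \label{eq: gram}
\end{equation}
Equality holds if $z_{1}$ has law $\omega_{d}$.
\end{theorem}

The vectors need not be centered or isotropic. The next theorem gives the consequence for regression, together with the cases that Theorem \ref{thm: gram} leaves out near $p=n$.

\begin{theorem}
\label{thm: exact}
We have
\[
V^{*}(n,p) =
\begin{cases}
\dfrac{n(p-2)}{p(p-n-1)} & \text{if } p \geq n+2, \\[2mm]
\infty & \text{if } |p-n| \leq 1 \text{ and } \min \{ n,p \} \geq 2, \\[1mm]
1/\max \{ n,p \} & \text{if } \min \{ n,p \} = 1.
\end{cases}
\]
In each case $V^{*}(n,p) = V_{n}(\omega_{p})$. In particular, the uniform distribution on the sphere minimizes $V_{n}$ whenever $p \geq n-1$.
\end{theorem}

The value of $V_{n}(\omega_{p})$ for $p \geq n$ was computed in \citet[Section 6]{Ho21}. What is new is the matching lower bound. For $p \geq n+2$, Theorem \ref{thm: gram} also shows that the whitened features of any minimizer have constant norm, so Gaussian features are not exactly optimal.

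Following \citet{MuVoSuSa20}, we can pass from the ridgeless estimator to all interpolators.

\begin{corollary}
\label{cor: interpolator}
Suppose that Assumption \ref{as: 1} holds and $p \geq n$. Then every interpolator has excess risk at least $\sigma^{2}V^{*}(n,p)$. The bound is attained by the ridgeless estimator when $\mu = \omega_{p}$, $f=0$, and $\Var (y \mid x) = \sigma^{2}$.
\end{corollary}

The interpolator is allowed to depend on the distribution of the data. If the feature map is random and independent of the sample, the bounds apply conditionally on it, provided that Assumption \ref{as: 1} holds for almost every realization.

\begin{remark}[Origin of the constant]
For isotropic unit vectors in general position, the squared distance from $z_{1}$ to the span of $z_{2},\dots,z_{k}$ has mean $(d-k+1)/d$. Jensen's inequality then gives $\E \tr K^{-1} \geq kd/(d-k+1)$, which is the argument behind the first bound in (\ref{eq: known}). The constant in (\ref{eq: gram}) is the same expression with $d-2$ in place of $d$. In our proof the two missing dimensions are spanned by the two Gaussian vectors that represent $1/\det K$.
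\end{remark}

\subsection{The underparameterized regime}

For $p \leq n-2$, Gaussian features give $V_{n}(\mu) = p/(n-p-1)$. The following theorem shows that no distribution improves on this value to leading order.

\begin{theorem}
\label{thm: under}
For all $1 \leq p \leq n-2$,
\[
(1-40n^{-1/6}) \frac{p}{n-p-1} \leq V^{*}(n,p) \leq V_{n}(\omega_{p}) \leq \frac{p}{n-p-1}.
\]
\end{theorem}

In particular, $V^{*}(n,p)/V_{n}(\omega_{p}) \to 1$ as $n \to \infty$, uniformly in $p \leq n-2$. For each fixed $\nu \geq 2$ we obtain
\[
\lim_{p \to \infty} \frac{V^{*}(p+\nu,p)}{p} = \frac{1}{\nu-1},
\]
whereas (\ref{eq: known}) gives only the lower bound $1/(\nu+1)$. By Remark \ref{rem: minimax}, these are statements about the minimax risk, and so they cover all estimators. We have not optimized the error term $40n^{-1/6}$, and the lower bound is meant for large $n$.

\begin{remark}
Theorem \ref{thm: under} does not follow from Theorem \ref{thm: gram} by transposition, because the columns of $W$ are not i.i.d. We instead construct a finite family of dual vectors and sample from it. Theorem \ref{thm: gram} says nothing about such a sample, since repeated vectors make the left side of (\ref{eq: gram}) infinite. We therefore prove a regularized form of it, Lemma \ref{lem: regularized}, which tolerates rare repetitions.
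\end{remark}

\section{Numerical comparison}
\label{sec: numerical}

Table \ref{tab: comparison} evaluates the closed-form expressions for $n=30$; no simulation is involved. For $p \geq n+2$, the ratio of the exact value to the bound (\ref{eq: known}) is
\[
1+\frac{2(n-1)}{p(p-n-1)}.
\]
It exceeds one for every $n \geq 2$, and at $p=n+2$ it tends to three as $n \to \infty$. The ratio of the exact value to the value $n/(p-n-1)$ for standard Gaussian features is $1-2/p$. Thus a change of features can remove at most the fraction $2/p$ of the Gaussian noise error, however close $p$ is to $n$.

\begin{table}[htbp]
\caption{Lower bounds and values of $V_{n}$ for $n=30$, to two decimals. \label{tab: comparison}}
\begin{tabular}{lccccccc}
\hline
$p$ & 30 & 31 & 32 & 33 & 35 & 40 & 60 \\
\hline
Bound (\ref{eq: known}) & 30.00 & 15.00 & 10.00 & 7.50 & 5.00 & 2.73 & 0.97 \\
$V^{*}(n,p)$ & $\infty$ & $\infty$ & 28.13 & 14.09 & 7.07 & 3.17 & 1.00 \\
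Standard Gaussian & $\infty$ & $\infty$ & 30.00 & 15.00 & 7.50 & 3.33 & 1.03 \\
\hline
\end{tabular}
\end{table}

\appendix

\section{Proofs}

Throughout, a quotient with denominator $\| z_{1} \|$ whose numerator vanishes at $z_{1}=0$ is taken to be zero there.

\subsection{Proof of Theorem \ref{thm: gram}}

We first prove an inequality for integrals of Gram determinants.

\begin{lemma}
\label{lem: determinantal}
Let $1 \leq k \leq q$, and let $\rho$ be a finite measure on a $q$-dimensional Euclidean space with $\int \| z \|^{2} d\rho (z) < \infty$. With $K$ the Gram matrix of $z_{1},\dots,z_{k}$, define
\[
A(\rho) = \int e_{k-1}(K) \, d\rho^{\otimes k}, \quad
B(\rho) = \int \det K \, d\rho^{\otimes k}, \quad
R(\rho) = \int \frac{\det K}{\| z_{1} \|} \, d\rho^{\otimes k}.
\]
Then
\[
\frac{kq}{q-k+1} R(\rho)^{2} \leq A(\rho) B(\rho).
\]
\end{lemma}

\begin{proof}
Let $m$ be the total mass of $\rho$. Choose orthonormal coordinates in which $M = \int zz^{\top} d\rho (z)$ is diagonal, with diagonal $\lambda = (\lambda_{1},\dots,\lambda_{q})$. Write $\lambda_{-a}$ and $\lambda_{-ab}$ for $\lambda$ with the indicated entries removed, and put
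\[
\ell_{a} = e_{k-1}(\lambda_{-a}), \qquad L = \operatorname{diag}(\ell_{1},\dots,\ell_{q}).
\]

For $J \subset \{ 1,\dots,q \}$ with $|J|=k-1$, let $D_{J}$ be the minor of the matrix with rows $z_{2}^{\top},\dots,z_{k}^{\top}$ formed by the columns in $J$. Expanding both determinants and integrating term by term gives
\begin{equation}
\int D_{J}D_{J'} \, d\rho^{\otimes (k-1)} = (k-1)! \det M_{J,J'} =
\begin{cases}
(k-1)! \prod_{a \in J} \lambda_{a} & \text{if } J=J', \\
0 & \text{if } J \neq J'.
\end{cases}
\label{eq: minors}
\end{equation}
By the Cauchy--Binet formula and expansion along the first row,
\[
\det K = \sum_{|I|=k} \Big( \sum_{a \in I} \pm z_{1,a} D_{I \setminus \{ a \}} \Big)^{2}.
\]
Integrating over $z_{2},\dots,z_{k}$ with (\ref{eq: minors}) yields $(k-1)! \, z_{1}^{\top}Lz_{1}$. Therefore
\[
B(\rho) = (k-1)! \sum_{a} \ell_{a}\lambda_{a}, \qquad
R(\rho) = (k-1)! \int \frac{z^{\top}Lz}{\| z \|} \, d\rho (z).
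\]
Also, $e_{k-1}(K)$ is the sum of the $k$ Gram determinants obtained by omitting one vector. The one omitting $z_{1}$ equals $\sum_{J}D_{J}^{2}$. Since $\sum_{a} \ell_{a} = (q-k+1)e_{k-1}(\lambda)$, we get
\[
A(\rho) = k \, m \, (k-1)! \, e_{k-1}(\lambda) = \frac{k! \, m}{q-k+1} \sum_{a} \ell_{a}.
\]

Now $0 \leq z^{\top}Lz \leq \| z \| \| Lz \|$, so the Cauchy--Schwarz inequality gives
\begin{equation}
R(\rho)^{2} \leq \{ (k-1)! \}^{2} \, m \int \| Lz \|^{2} d\rho (z) = \{ (k-1)! \}^{2} \, m \sum_{a} \ell_{a}^{2}\lambda_{a}. \label{eq: CS}
\end{equation}
For $a \neq b$ we have $\ell_{a} = e_{k-1}(\lambda_{-ab}) + \lambda_{b}e_{k-2}(\lambda_{-ab})$, and hence
\[
(\ell_{a}-\ell_{b})(\ell_{a}\lambda_{a}-\ell_{b}\lambda_{b}) = -(\lambda_{a}-\lambda_{b})^{2} e_{k-2}(\lambda_{-ab}) e_{k-1}(\lambda_{-ab}) \leq 0.
\]
Summing over all pairs shows that $q \sum_{a} \ell_{a}^{2}\lambda_{a} \leq (\sum_{a}\ell_{a})(\sum_{a}\ell_{a}\lambda_{a})$. Substituting this into (\ref{eq: CS}) proves the lemma.
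\end{proof}

The next lemma removes the determinantal weight at the cost of two dimensions. For $d \geq k+2$, put
\[
c_{k,d} = \frac{k(d-2)}{d-k-1}.
\]

\begin{lemma}
\label{lem: regularized}
Let $d \geq k+2$ and $\eps > 0$. There is a measurable function $\theta_{\eps} : (\R^{d})^{k} \to [0,1]$ with the following properties.
\begin{enumerate}
\item[(i)] If the Gram matrix $K$ of its arguments is singular, then $\theta_{\eps}=0$. Otherwise $\theta_{\eps} \geq 1-6(\eps \tr K^{-1})^{1/3}$.
\item[(ii)] If $z_{1},\dots,z_{k}$ are i.i.d.\ with finite second moment, then
\[
c_{k,d} \left\{ \E \left( \frac{\theta_{\eps}}{\| z_{1} \|} \right) \right\}^{2}
\leq \E \left\{ \frac{e_{k-1}(K)}{\det (K+\eps I_{k})} \right\} \E (\theta_{\eps}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z$ be the $k \times d$ matrix with rows $z_{i}^{\top}$, so that $K = ZZ^{\top}$, and let $T = (I_{d}+Z^{\top}Z/\eps)^{-1/2}$. For a $d \times 2$ matrix $U$ of rank two, let $\Pi_{U}$ be the orthogonal projection onto the orthogonal complement of its columns. The Gram matrix of $\Pi_{U}z_{1},\dots,\Pi_{U}z_{k}$ is $K_{U} = Z\Pi_{U}Z^{\top}$, and $0 \preceq K_{U} \preceq K$. Let $G$ be a $d \times 2$ matrix of independent standard normal variables, and let $\E_{G}$ denote expectation over $G$ alone. Define
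\[
\theta_{\eps}(z_{1},\dots,z_{k}) = \frac{\E_{G} (\det K_{TG})}{\det (K+\eps I_{k})}.
\]
This lies in $[0,1]$ and vanishes if $K$ is singular.

\textbf{Step 1}. We prove (ii). For fixed $Z$ and any measurable $\varphi \geq 0$, the change of variables $G \mapsto TG$ in the Gaussian integral gives
\begin{equation}
\E_{G} \Big\{ \varphi (G) \prod_{i=1}^{k} e^{-\| G^{\top}z_{i} \|^{2}/(2\eps)} \Big\}
= (\det T)^{2} \, \E_{G} \{ \varphi (TG) \}
= \frac{\eps^{k} \, \E_{G} \{ \varphi (TG) \}}{\det (K+\eps I_{k})}. \label{eq: tilt}
\end{equation}
Here each of the two columns of $G$ contributes one factor $\det T$.

Let $\mu$ be the law of $z_{1}$. Let $\rho_{G}$ be the image under $\Pi_{G}$ of the finite measure $e^{-\| G^{\top}z \|^{2}/(2\eps)} d\mu (z)$. It has a finite second moment, and almost surely it is carried by a subspace of dimension $d-2 \geq k$. Lemma \ref{lem: determinantal} with $q=d-2$ gives $c_{k,d}R(\rho_{G})^{2} \leq A(\rho_{G})B(\rho_{G})$. Taking square roots and applying the Cauchy--Schwarz inequality in $G$, we obtain
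\begin{equation}
c_{k,d} \, [ \E_{G} \{ R(\rho_{G}) \} ]^{2} \leq \E_{G} \{ A(\rho_{G}) \} \, \E_{G} \{ B(\rho_{G}) \}. \label{eq: averaged}
\end{equation}
We evaluate the three expectations by Tonelli's theorem and (\ref{eq: tilt}). Using $e_{k-1}(K_{U}) \leq e_{k-1}(K)$ and $\| \Pi_{U}z_{1} \| \leq \| z_{1} \|$, we find
\begin{gather*}
\E_{G} \{ A(\rho_{G}) \} \leq \eps^{k} \, \E \left\{ \frac{e_{k-1}(K)}{\det (K+\eps I_{k})} \right\}, \qquad
\E_{G} \{ B(\rho_{G}) \} = \eps^{k} \, \E (\theta_{\eps}), \\
\E_{G} \{ R(\rho_{G}) \} \geq \eps^{k} \, \E \left( \frac{\theta_{\eps}}{\| z_{1} \|} \right).
\end{gather*}
Together with (\ref{eq: averaged}), these give (ii).

\textbf{Step 2}. We prove the lower bound in (i). Suppose that $K$ has eigenvalues $\kappa_{1},\dots,\kappa_{k} > 0$. Let $P$ be the orthogonal projection onto the kernel of $Z$, which has dimension $d-k \geq 2$. The matrix $T$ is the identity on this kernel. On the row space of $Z$, the matrix $T^{2}$ has eigenvalues $\eps/(\eps+\kappa_{j})$. Put
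\[
\tau = \tr (T^{2}-P) = \sum_{j=1}^{k} \frac{\eps}{\eps+\kappa_{j}} \leq \eps \tr K^{-1}.
\]
Then
\begin{equation}
\frac{\det K}{\det (K+\eps I_{k})} = \prod_{j=1}^{k} \Big( 1-\frac{\eps}{\eps+\kappa_{j}} \Big) \geq 1-\min \{ 1,\tau \} \geq 1-\tau^{1/3}. \label{eq: first factor}
\end{equation}

Let $U=TG$. Then $U^{\top}U = H_{0}+H_{1}$, where
\[
H_{0} = U^{\top}PU = G^{\top}PG, \qquad H_{1} = G^{\top}(T^{2}-P)G.
\]
These two matrices are independent. The first is a $2 \times 2$ standard Wishart matrix with $d-k$ degrees of freedom, and $\E_{G}(H_{1}) = \tau I_{2}$. Consider the Gram determinant of $z_{1},\dots,z_{k}$ together with the two columns of $U$. Computing it by Schur complements in both orders gives
\[
\det K \, \det H_{0} = \det (H_{0}+H_{1}) \, \det K_{U}.
\]
The eigenvalues of $H_{0}^{-1}H_{1}$ are nonnegative, so
\[
\frac{\det K_{U}}{\det K} = \frac{1}{\det (I_{2}+H_{0}^{-1}H_{1})} \geq e^{-\tr (H_{0}^{-1}H_{1})} \geq 1-\{ \tr (H_{0}^{-1}H_{1}) \}^{1/3}.
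\]
Each diagonal entry of $H_{0}^{-1}$ is distributed as $1/\chi^{2}_{d-k-1}$. Since $d-k-1 \geq 1$,
\[
\E \{ (\chi^{2}_{d-k-1})^{-1/3} \} \leq \E \{ (\chi^{2}_{1})^{-1/3} \} = \frac{\Gamma (1/6)}{2^{1/3}\sqrt{\pi}} < \frac{5}{2}.
\]
Jensen's inequality given $H_{0}$ and subadditivity of $s \mapsto s^{1/3}$ now yield
\begin{equation}
\frac{\E_{G}(\det K_{TG})}{\det K} \geq 1-\tau^{1/3} \, \E_{G} \{ (\tr H_{0}^{-1})^{1/3} \} \geq 1-5\tau^{1/3}. \label{eq: second factor}
\end{equation}
The left sides of (\ref{eq: first factor}) and (\ref{eq: second factor}) lie in $[0,1]$, and their product is $\theta_{\eps}$. Hence $\theta_{\eps} \geq 1-6\tau^{1/3}$.
\end{proof}

We can now prove Theorem \ref{thm: gram}. If $K$ is singular with positive probability, the left side of (\ref{eq: gram}) is infinite. So suppose that $K$ is almost surely invertible. Since $e_{k-1}(K)/\det K = \tr K^{-1}$ and $\theta_{\eps} \leq 1$, Lemma \ref{lem: regularized} (ii) gives
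\[
\E \tr K^{-1} \geq c_{k,d} \{ \E (\theta_{\eps}/\| z_{1} \|) \}^{2}.
\]
By part (i), $\theta_{\eps} \to 1$ almost surely as $\eps \to 0$. Fatou's lemma gives (\ref{eq: gram}).

Finally, let $z_{1}$ have law $\omega_{d}$. For $k=1$ both sides of (\ref{eq: gram}) equal one. For $k \geq 2$, the squared distance from $z_{i}$ to the span of the other vectors has the beta distribution with parameters $(d-k+1)/2$ and $(k-1)/2$. Its reciprocal $(K^{-1})_{ii}$ has mean $(d-2)/(d-k-1)$, so equality holds. \qed

\subsection{Proof of Theorem \ref{thm: exact}}

Let $\mu$ satisfy (\ref{eq: moment}) and (\ref{eq: rank}). We treat the three cases in turn.

\textbf{Case 1}: $p \geq n+2$. Since $\E (\| w_{1} \|^{2}) = p$, Jensen's inequality gives $\E (\| w_{1} \|^{-1}) \geq p^{-1/2}$. By (\ref{eq: whitening}) and Theorem \ref{thm: gram},
\[
V_{n}(\mu) \geq \E \tr (WW^{\top})^{-1} \geq \frac{c_{n,p}}{p} = \frac{n(p-2)}{p(p-n-1)}.
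\]
For $\mu = \omega_{p}$ we have $\Sigma = I_{p}/p$, and both inequalities are equalities.

\textbf{Case 2}: $|p-n| \leq 1$ and $m = \min \{ n,p \} \geq 2$. Put $j=n-m+2$ and $r=p-m+2$. Then $(j,r)$ is $(2,2)$, $(2,3)$ or $(3,2)$, so $(j-1)(r-1) \leq 2$. Condition on the $m-2$ vectors $w_{j+1},\dots,w_{n}$, and fix a subspace $F$ of dimension $m-2$ that contains them. The projections $v_{1},\dots,v_{j}$ of $w_{1},\dots,w_{j}$ onto $F^{\perp}$ are i.i.d., and $\E (\| v_{1} \|^{2}) = \dim F^{\perp} = r \leq 3$. By Markov's inequality, $\| v_{1} \| \leq 3$ with probability at least $2/3$.

Let $0 < \delta < 1$. The ball of radius $3$ in $F^{\perp}$ can be partitioned into at most $C\delta^{-(r-1)}$ Borel sets, each lying within distance $\delta$ of some line through the origin. Here $C \geq 1$ is an absolute constant. By convexity of $s \mapsto s^{j}$, the probability that $v_{1},\dots,v_{j}$ all fall in the same set is at least
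\[
(2/3)^{j} \{ C\delta^{-(r-1)} \}^{-(j-1)} \geq (2/3)^{3}C^{-2}\delta^{2}.
\]
On this event, $W$ is within Frobenius distance $\sqrt{3}\,\delta$ of a matrix whose rows lie in the sum of $F$ and a line. Such a matrix has rank at most $m-1$, so the $m$-th singular value of $W$ is at most $\sqrt{3}\,\delta$. Since $W$ has rank $m$ almost surely, we conclude that $\| W^{+} \|_{\F}^{2} \geq 1/(3\delta^{2})$ with probability at least $(2/3)^{3}C^{-2}\delta^{2}$. This tail is not integrable, so $V_{n}(\mu) = \infty$ by (\ref{eq: whitening}).

\textbf{Case 3}: $\min \{ n,p \} = 1$. Here $\| W^{+} \|_{\F}^{2} = 1/\| W \|_{\F}^{2}$, and $\| W \|_{\F}^{2}$ has mean $np = \max \{ n,p \}$. Jensen's inequality gives $V_{n}(\mu) \geq 1/\max \{ n,p \}$. For $\mu = \omega_{p}$ the norm $\| W \|_{\F}$ is constant, and equality holds. \qed

\subsection{Proof of Corollary \ref{cor: interpolator}}

Let $\beta_{0} = \Sigma^{-1}\E (xy)$, so that $f(x)-x^{\top}\beta_{0}$ is orthogonal in $L^{2}$ to every linear function of $x$. The excess risk of $\widetilde{\beta}$ is then at least $\E (\| v \|^{2})$, where $v = \Sigma^{1/2}(\widetilde{\beta}-\beta_{0})$. Put $\xi = Y-X\beta_{0}$. Interpolation gives $Wv = \xi$, and hence $\| v \|^{2} \geq \xi^{\top}(WW^{\top})^{-1}\xi$. By (\ref{eq: noise}) and conditional independence, $\E (\xi\xi^{\top} \mid X) \succeq \sigma^{2}I_{n}$. Thus
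\[
\E (\| v \|^{2}) \geq \sigma^{2} \, \E \tr (WW^{\top})^{-1} \geq \sigma^{2}V^{*}(n,p),
\]
where the last step holds because $\E \tr (WW^{\top})^{-1}$ is the value of $V_{n}$ at the law of $w_{1}$. If $f=0$, the ridgeless estimator has no bias, and the statement on equality follows from Theorem \ref{thm: exact}. \qed

\subsection{Proof of Theorem \ref{thm: under}}

Write $g = p/(n-p-1)$. Let $\zeta_{1},\dots,\zeta_{n}$ be independent standard Gaussian vectors in $\R^{p}$, with directions $s_{i} = \zeta_{i}/\| \zeta_{i} \|$. The inverse Wishart formula gives $\E \tr (\sum_{i} \zeta_{i}\zeta_{i}^{\top})^{-1} = g$. The conditional mean of $\sum_{i} \zeta_{i}\zeta_{i}^{\top}$ given the directions is $p\sum_{i} s_{i}s_{i}^{\top}$, and the trace of the inverse is convex on positive definite matrices. So $V_{n}(\omega_{p}) \leq g$, which proves the upper bounds.

For the lower bound, fix $\mu$ satisfying (\ref{eq: moment}) and (\ref{eq: rank}), and write $V=V_{n}(\mu)$. We may assume that $V < \infty$ and $40n^{-1/6} < 1$. If $p < n/2$, then (\ref{eq: known}) gives
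\[
V \geq g \Big( 1-\frac{2}{n-p+1} \Big) \geq g \Big( 1-\frac{4}{n} \Big),
\]
which is enough. If $p \geq n/2$, then $g \geq 1$, and it suffices to prove
\begin{equation}
1+V \geq (1-20n^{-1/6})(1+g). \label{eq: target}
\end{equation}
We do this in three steps.

\textbf{Step 1}. We construct the dual vectors. Put
\[
k = \lceil n^{1/6} \rceil, \qquad N = n+k, \qquad d = N-p \geq k+2.
\]
Let $\overline{W}$ be an $N \times p$ matrix whose rows are independent copies of $w_{1}^{\top}$. Almost surely, every $n$ of its rows span $\R^{p}$. Let
\[
Q = I_{N}-\overline{W}(\overline{W}^{\top}\overline{W})^{-1}\overline{W}^{\top},
\]
which is an orthogonal projection of rank $d$. Let $u_{1},\dots,u_{N}$ be the columns of $(N/d)^{1/2}Q$. They lie in the range of $Q$, which we identify with $\R^{d}$, and they satisfy
\[
u_{i}^{\top}u_{j} = \frac{N}{d}Q_{ij}, \qquad \frac{1}{N}\sum_{i=1}^{N} \| u_{i} \|^{2} = 1.
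\]
For $I \subset \{ 1,\dots,N \}$ with $|I|=k$, let $K^{I} = (N/d)Q_{I,I}$ be the Gram matrix of $(u_{i})_{i \in I}$. Let $\overline{W}_{I}$ consist of the rows of $\overline{W}$ indexed by $I$. The Woodbury identity gives
\[
(Q_{I,I})^{-1} = I_{k} + \overline{W}_{I} \big( \overline{W}_{I^{c}}^{\top}\overline{W}_{I^{c}} \big)^{-1} \overline{W}_{I}^{\top}.
\]
The matrix $\overline{W}_{I^{c}}$ is distributed as $W$ and is independent of $\overline{W}_{I}$. Since equality holds in (\ref{eq: whitening}), we get $\E \tr (Q_{I,I})^{-1} = k(1+V)$. Let $\widehat{t}$ be the average of $\tr (K^{I})^{-1}$ over all $I$ of size $k$. Then
\begin{equation}
t := \E (\widehat{t}\,) = \frac{kd}{N}(1+V). \label{eq: duality}
\end{equation}

\textbf{Step 2}. We apply Lemma \ref{lem: regularized}. Fix $\overline{W}$, and draw $z_{1},\dots,z_{k}$ from $u_{1},\dots,u_{N}$ uniformly with replacement. Write $\E_{*}$ for expectation over these draws, and $K$ for their Gram matrix. The probability that some index is repeated is at most $k^{2}/(2N) \leq \delta$, where $\delta = 2n^{-2/3} < 1$.

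If an index is repeated, then $K$ is singular. In that case $e_{k-1}(K)$ is the product of its $k-1$ largest eigenvalues, so $e_{k-1}(K)/\det (K+\eps I_{k}) \leq 1/\eps$. Given that no index is repeated, the set of indices is a uniformly random $I$. It follows that
\[
\E_{*} \left\{ \frac{e_{k-1}(K)}{\det (K+\eps I_{k})} \right\} \leq \widehat{t} + \frac{\delta}{\eps},
\qquad
\E_{*}(\theta_{\eps}) \geq 1-\delta-6(\eps \widehat{t}\,)^{1/3},
\]
where the second bound uses Lemma \ref{lem: regularized} (i) and concavity of $s \mapsto s^{1/3}$. Since $\E_{*}(\| z_{1} \|^{2}) = 1$ and $\theta_{\eps} \leq 1$, H\"older's inequality gives
\[
\E_{*}(\theta_{\eps}) \leq \{ \E_{*}(\theta_{\eps}/\| z_{1} \|) \}^{2/3} \{ \E_{*}(\theta_{\eps}\| z_{1} \|^{2}) \}^{1/3} \leq \{ \E_{*}(\theta_{\eps}/\| z_{1} \|) \}^{2/3}.
\]
Write $c=c_{k,d}$. Lemma \ref{lem: regularized} (ii) and the inequality $s^{2} \geq 2s-1$ now yield
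\[
\widehat{t} + \frac{\delta}{\eps} \geq c \{ \E_{*}(\theta_{\eps}) \}^{2} \geq c \{ 1-2\delta-12(\eps \widehat{t}\,)^{1/3} \}.
\]
Taking expectations over $\overline{W}$ and using concavity again, we obtain
\begin{equation}
t + \frac{\delta}{\eps} \geq c \{ 1-2\delta-12(\eps t)^{1/3} \} \quad \text{for every } \eps > 0. \label{eq: t}
\end{equation}

\textbf{Step 3}. We choose $\eps$ and conclude. We claim that $t \geq c(1-15\delta^{1/4})$. This is clear if $t > c$. If $t \leq c$, take $\eps = \delta^{3/4}/c$ in (\ref{eq: t}). Then $(\eps t)^{1/3} \leq \delta^{1/4}$ and $\delta/\eps = c\,\delta^{1/4}$, and the claim follows from $\delta \leq \delta^{1/4}$.

Since $d-k-1 = n-p-1$, the claim and (\ref{eq: duality}) give
\[
1+V \geq \frac{N}{n-p-1} \Big( 1-\frac{2}{d} \Big) (1-15\delta^{1/4}).
\]
Finally, $N/(n-p-1) \geq (n-1)/(n-p-1) = 1+g$, while $2/d \leq 2n^{-1/6}$ and $15\delta^{1/4} \leq 18n^{-1/6}$. This proves (\ref{eq: target}). \qed

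\begin{thebibliography}{99}

\bibitem[Bartlett et al.(2020)]{BaLoLuTs20}
Bartlett, P.L., Long, P.M., Lugosi, G. and Tsigler, A. (2020). Benign overfitting in linear regression. \textit{Proc. Natl. Acad. Sci. USA} \textbf{117} 30063--30070.

\bibitem[Belkin et al.(2019)]{BeHsMaMa19}
Belkin, M., Hsu, D., Ma, S. and Mandal, S. (2019). Reconciling modern machine-learning practice and the classical bias--variance trade-off. \textit{Proc. Natl. Acad. Sci. USA} \textbf{116} 15849--15854.

\bibitem[Belkin et al.(2020)]{BeHsXu20}
Belkin, M., Hsu, D. and Xu, J. (2020). Two models of double descent for weak features. \textit{SIAM J. Math. Data Sci.} \textbf{2} 1167--1180.

\bibitem[Breiman and Freedman(1983)]{BrFr83}
Breiman, L. and Freedman, D. (1983). How many variables should be entered in a regression equation? \textit{J. Amer. Statist. Assoc.} \textbf{78} 131--136.

\bibitem[Derezi\'nski et al.(2020)]{DeLiMa20}
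Derezi\'nski, M., Liang, F. and Mahoney, M.W. (2020). Exact expressions for double descent and implicit regularization via surrogate random design. \textit{Advances in Neural Information Processing Systems} \textbf{33}. arXiv:1912.04533.

\bibitem[Derezi\'nski et al.(2022)]{DeWaHs22}
Derezi\'nski, M., Warmuth, M.K. and Hsu, D. (2022). Unbiased estimators for random design regression. \textit{J. Mach. Learn. Res.} \textbf{23}. arXiv:1907.03411.

\bibitem[Efetov(1997)]{Ef97}
Efetov, K. (1997). \textit{Supersymmetry in Disorder and Chaos}. Cambridge University Press.

\bibitem[Hastie et al.(2022)]{HaMoRoTi22}
Hastie, T., Montanari, A., Rosset, S. and Tibshirani, R.J. (2022). Surprises in high-dimensional ridgeless least squares interpolation. \textit{Ann. Statist.} \textbf{50} 949--986.

\bibitem[Holzm\"uller(2021)]{Ho21}
Holzm\"uller, D. (2021). On the universality of the double descent peak in ridgeless regression. \textit{International Conference on Learning Representations}. arXiv:2010.01851.

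\bibitem[Mei and Montanari(2022)]{MeMo22}
Mei, S. and Montanari, A. (2022). The generalization error of random features regression: precise asymptotics and the double descent curve. \textit{Comm. Pure Appl. Math.} \textbf{75} 667--766.

\bibitem[Mourtada(2022)]{Mo22}
Mourtada, J. (2022). Exact minimax risk for linear least squares, and the lower tail of sample covariance matrices. \textit{Ann. Statist.} \textbf{50} 2157--2178.

\bibitem[Muthukumar et al.(2020)]{MuVoSuSa20}
Muthukumar, V., Vodrahalli, K., Subramanian, V. and Sahai, A. (2020). Harmless interpolation of noisy data in regression. \textit{IEEE J. Sel. Areas Inf. Theory} \textbf{1} 67--83.

\bibitem[Schneider and Weil(2008)]{ScWe08}
Schneider, R. and Weil, W. (2008). \textit{Stochastic and Integral Geometry}. Springer.

\bibitem[van der Vaart(1965)]{Va65}
van der Vaart, H.R. (1965). A note on Wilks' internal scatter. \textit{Ann. Math. Statist.} \textbf{36} 1308--1312.

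\end{thebibliography}

\end{document}
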